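\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\bi{\text{\boldmath$i$}}
\def\T{{\mathtt T}}
\def\al{\alpha}
\def\la{\lambda}
\def\End{\operatorname{End}}
\def\Par{\operatorname{Par}}

\begin{document}

\title[Blocks of Hecke algebras over local rings]{Blocks of Hecke algebras and Khovanov--Lauda algebras over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field, the Brundan--Kleshchev isomorphism shows that a block of a Hecke algebra of type A depends on $q$ only through the quantum characteristic. We determine its dependence on $q$ over any integrally closed Noetherian local domain. For a block of weight $w$ the answer is a list of $w$ divisibility conditions. Apart from one ramified case at the prime $2$, the same conditions govern derived equivalence.
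\end{abstract}
\maketitle

\section{Introduction}

Brundan and Kleshchev \cite{BK} proved that, over a field, the blocks of cyclotomic Hecke algebras are cyclotomic Khovanov--Lauda algebras. The Hecke parameter $q$ does not occur in their presentation. Hu and Mathas \cite{HM} extended the presentation to certain rings, where $q$ reappears in the relations. In this article we decide, in level one, exactly which presentations of this kind describe a given block. This tells us how much of $q$ the block remembers.

Let $\O$ be a commutative Noetherian local ring with maximal ideal $\m$ and residue field $F$ of characteristic $p\ge0$. For $q\in\O^\times$, define $[c]_q$ for $c\in\Z$ by $[0]_q=0$ and $[c+1]_q=1+q[c]_q$. Let $e$ be the least positive integer with $[e]_q\in\m$, or $\infty$ if there is none. We assume that $e<\infty$ except in Corollary 1, and identify $I:=\Z/e\Z$ with $\{0,\dots,e-1\}$.

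For $\kappa\in\Z^l$, the cyclotomic Hecke algebra $H_d^\kappa(q)$ is generated by commuting elements $L_1,\dots,L_d$ and elements $T_1,\dots,T_{d-1}$ satisfying the braid relations, subject to $T_rL_s=L_sT_r$ for $s\ne r,r+1$ and
$$
(T_r+1)(T_r-q)=0,\quad L_{r+1}(T_r-q+1)=T_rL_r+1,\quad \prod_j(L_1-[\kappa_j]_q)=0.
$$
For a sum $\al$ of $d$ simple roots of type $\mathrm A^{(1)}_{e-1}$, let $I^\al$ be the set of $\bi\in I^d$ with $\al_{i_1}+\dots+\al_{i_d}=\al$. Let $e(\bi)$ be the idempotent on which each $L_r$ has generalized eigenvalue $[i_r]_q$ modulo $\m$. The central idempotent $\sum_{\bi\in I^\al}e(\bi)$ cuts out an algebra $H^\kappa_\al(q)$.

To a pair $(b,t)\in\O\times\m$ we attach
$$
\xi:=1+bt,\qquad \sigma(y):=t+\xi y,\qquad a_m:=\sigma^m(0)=t[m]_\xi\quad(m\in\Z).
$$
Put $\sigma_{e-1}:=\sigma$, and $\sigma_j:=\mathrm{id}$ for the other $j\in I$. Let $P_{ij}(u,v)$ be $u-\sigma_j(v)$ if $i=j+1$, $0$ if $i=j$, and $1$ otherwise. Put $Q_{ij}(u,v):=P_{ij}(u,v)P_{ji}(v,u)$. The algebra $R^\kappa_\al(b,t)$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^\al$, with sum $1$, elements $y_1,\dots,y_d$ commuting with them and with each other, and $\psi_1,\dots,\psi_{d-1}$. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$, and
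\begin{gather*}
\prod_{j:\,\kappa_j\equiv i_1}(y_1-a_{\lfloor\kappa_j/e\rfloor})e(\bi)=0,\qquad \psi_re(\bi)=e(s_r\bi)\psi_r,\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
\psi_r^2e(\bi)=Q(y_r,y_{r+1})e(\bi),\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\delta_{i_r,i_{r+2}}\frac{Q(y_{r+2},y_{r+1})-Q(y_r,y_{r+1})}{y_r-y_{r+2}}e(\bi),
\end{gather*}
where $Q=Q_{i_ri_{r+1}}$. For $t=0$, in particular over a field, these are the relations of \cite{BK}.

When $\kappa=(0)$ we drop it from the notation, so that $H_d(q)$ is the Iwahori--Hecke algebra of $S_d$. The partitions with residue content $\al$ form a set $\Par(\al)$, and their common $e$-weight is the {\em weight} of $\al$. Each $\nu\in\Par(\al)$ defines a character $\omega_\nu$ of the center of $R_\al(b,t)$; see \S\ref{sn}. For a Hecke algebra it is the central character of the Specht module. An isomorphism is {\em label-preserving} if it matches $\omega_\nu$ with $\omega_\nu$ for all $\nu$.

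Given a second pair $(b',t')$, with data $\xi',\sigma',a_m'$, consider the condition
\begin{equation}\tag{$\mathrm C_w$}
\begin{gathered}
t\O=t'\O,\quad\text{and}\\
t^{k-1}[k]_\xi!\ \text{ divides }\ (\xi'-\xi)(\xi'-\xi^2)\cdots(\xi'-\xi^{k-1})\ \text{ for }2\le k\le w.
\end{gathered}
\end{equation}
All isomorphisms and equivalences below are $\O$-linear.

\vspace{2mm}\noindent{\bf Main Theorem.} {\em Let $(b,t):=(q-1,[e]_q)$, so that $\xi=q^e$.

{\rm(a)} For all $\kappa$ and $\al$ we have $H^\kappa_\al(q)\cong R^\kappa_\al(b,t)$.

\noindent Now let $\O$ be an integrally closed domain, and let $\al$ have weight $w\ge1$.

{\rm(b)} For $(b',t')\in\O\times\m$, there is a label-preserving isomorphism $H_\al(q)\cong R_\al(b',t')$ if and only if $(\mathrm C_w)$ holds.

{\rm(c)} Let $q'\in\O^\times$ have the same $e$ as $q$, and put $(b',t'):=(q'-1,[e]_{q'})$. If $e=p=2$, assume that $q+1\in2\O$. For any $\al'$ of weight $w$, the blocks $H_\al(q)$ and $H_{\al'}(q')$ are derived equivalent if and only if $(\mathrm C_w)$ holds. In particular, for $H_\al(q)$ and $H_\al(q')$, isomorphism, Morita equivalence and derived equivalence are each equivalent to $(\mathrm C_w)$.}

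\vspace{2mm}
For the whole Hecke algebra, the criterion can be written without reference to $e$.

\vspace{2mm}\noindent{\bf Corollary 1.} {\em Let $\O$ be an integrally closed domain and $q,q'\in\O^\times$. The towers $H_1(q)\subset\dots\subset H_d(q)$ and $H_1(q')\subset\dots\subset H_d(q')$ are isomorphic if and only if
\begin{equation}\label{D}
[k]_q!\ \Big|\ \prod_{j=1}^{k-1}(q'-q^j)\quad\text{and}\quad [k]_{q'}!\ \Big|\ \prod_{j=1}^{k-1}(q-q'^j)\qquad(2\le k\le d).
\end{equation}
Unless $e=p=2$ and $q+1\notin2\O$, this is also equivalent to $H_d(q)\cong H_d(q')$.}

\vspace{2mm}
One might expect the ideals $[k]_q\O$ to be complete invariants, as they are over a field. They are not.

\vspace{2mm}\noindent{\bf Corollary 2.} {\em Let $p$ be odd, let $\O$ be a finite unramified extension of $\Z_p$, and let $\zeta\in\O$ be a root of unity of order $e\geq2$. Put $q:=\zeta\exp(p)$ and $q':=\zeta\exp(pu)$, where $u\in\O^\times\setminus\Z_p$. Let $r\geq0$ be maximal with $u\in\Z_p+p^r\O$. Then $[k]_q\O=[k]_{q'}\O$ for all $k$, but $H_d(q)\cong H_d(q')$ if and only if $d<ep^{r+1}$.}

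\vspace{2mm}
Part (a) is essentially known. It is \cite[Theorem A]{HM} for the rings and multicharges considered there, and the short proof we include follows the method of Rouquier \cite{R} and Webster \cite{W}; see also \cite{Mak}. Parts (b) and (c) are the new results. Their proofs use the semi-normal forms of \cite{HM,EM}, the description of the center in \cite{FG}, the equivalences of \cite{CR}, and perfect isometries in the spirit of \cite{Br,KOR}. We do not know whether the extra assumption for $e=p=2$ in (c) is needed, and we do not determine the analogue of $(\mathrm C_w)$ in higher levels.

Condition $(\mathrm C_w)$ says that a polynomial change of variable carries $a_0,\dots,a_w$ to $a_0',\dots,a_w'$. This does not directly give an isomorphism, since the eigenvalues of the $y_r$ range over many more of the $a_m$. After the preliminaries of \S2, we construct in \S3 a normal ring over which $(\mathrm C_w)$ holds universally, and show that the missing conditions only matter in codimension two. In \S4 we recover $(\mathrm C_w)$ from the center. The corollaries are deduced in \S5.

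\section{Preliminaries}

\subsection{Interpolation}
In the following lemma $D$ is a domain, $\xi,\xi'\in D^\times$, $t,t'\in D$, $a_m=t[m]_\xi$ and $a'_m=t'[m]_{\xi'}$.

\begin{Lemma}\label{interp}
There is $f\in D[y]$ with $f(a_m)=a_m'$ for $0\le m\le w$ if and only if $t^k[k]_\xi!$ divides $t'\prod_{j=1}^{k-1}(\xi'-\xi^j)$ for $1\le k\le w$. If $f$ exists and $a_m,a_m'$ are non-zero associates for $1\le m\le w$, then there is also $g\in D[y]$ with $g(a_m')=a_m$ for $0\le m\le w$.
\end{Lemma}

\begin{proof}
The functions $m\mapsto\binom mk_\xi$, $0\le k\le w$, form a basis of the $D$-valued functions on $\{0,\dots,w\}$. The first statement now follows from the identities
$$
\prod_{j=0}^{k-1}(a_m-a_j)=\xi^{\binom k2}t^k[k]_\xi!\binom mk_\xi,\qquad
a'_m=t'\sum_{k\ge1}\binom mk_\xi\prod_{j=1}^{k-1}(\xi'-\xi^j).
$$
For the second, the lattice of polynomial functions of $a'_m$ lies in that of $a_m$. Their determinants are Vandermonde determinants, which are associates. So the lattices are equal.
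\end{proof}

Suppose that $\O$ is a domain and $(\mathrm C_w)$ holds with $t\ne0$. Then $f$ exists, $f(0)=0$, and the linear coefficient of $f$ is a unit because $f(t)=t'$. Hence $f(x)-f(y)$ is a unit multiple of $x-y$ for $x,y\in\m$, and so
\begin{equation}\label{assoc}
[m]_\xi\text{ and }[m]_{\xi'}\text{ are associates for }1\le m\le w.
\end{equation}
Moreover $f$ generates the algebra $\O[y]/\prod_{m=0}^w(y-a_m)$ by Nakayama's lemma. Thus $(\mathrm C_w)$ is equivalent to the existence of both $f$ and $g$. This equivalence is trivial if $t=0$.

\subsection{Khovanov--Lauda generators}
We prove part (a) of the Main Theorem. Put $g_r:=1+qL_{r+1}-L_r$. The affine Hecke algebra acts faithfully on $\O[L_1,\dots,L_d]$, with $T_r+1$ acting as $(L_r-L_{r+1})^{-1}(s_r-1)g_r$. The element
$$
\theta_r:=(T_r+1)(L_r-L_{r+1})+g_r
$$
acts as $-s_rg_r$. The affine version of $R^\kappa_\al(b,t)$, in which the first relation is omitted, acts on $\bigoplus_\bi\O[y_1,\dots,y_d]e(\bi)$ by
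\begin{equation}\label{psi}
\psi_re(\bi)=\begin{cases}(y_r-y_{r+1})^{-1}(s_r-1)e(\bi)&\text{if }i_r=i_{r+1},\\ s_rP_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi)&\text{if }i_r\ne i_{r+1};\end{cases}
\end{equation}
see \cite[\S3.2]{R}. Here $s_r$ permutes both the variables and the idempotents.

In $R^\kappa_\al(b,t)$, each $y_r$ is a root of a product of polynomials $y-a_m$. Indeed, suppose that $h(y_r)=0$ for such a product $h$. If $i_r=i_{r+1}$, the involution $((y_r-y_{r+1})\psi_r+1)e(\bi)$ conjugates $y_re(\bi)$ to $y_{r+1}e(\bi)$. Otherwise
$$
0=\psi_rh(y_r)\psi_re(\bi)=h(y_{r+1})Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),
$$
and each linear factor of $Q_{i_ri_{r+1}}$ divides some $h(y_r)-h(\sigma_j^{\pm1}(y_{r+1}))$. The claim follows by induction. The same argument with $\theta_r$ shows that $L_r$ is a root of a product of polynomials $x-[c]_q$. So both cyclotomic algebras are finite over $\O$, and the Chinese remainder theorem provides the idempotents $e(\bi)\in H^\kappa_d(q)$.

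Define elements of $H^\kappa_\al(q)$ by $L_re(\bi)=([i_r]_q+q^{i_r}y_r)e(\bi)$ and
$$
\psi_re(\bi):=\begin{cases}q^{i_r}(T_r+1)g_r^{-1}e(\bi)&\text{if }i_r=i_{r+1},\\ q^{-i_r}\theta_re(\bi)&\text{if }i_r=i_{r+1}+1,\\ -\theta_rg_r^{-1}e(\bi)&\text{otherwise.}\end{cases}
$$
To see that these give an isomorphism we may assume, by faithful flatness, that $\O$ is complete. Complete both affine algebras at the maximal ideal of the symmetric polynomials determined by $\m$ and $\al$. Both then act on $\bigoplus_{\bi\in I^\al}\O[[y_1,\dots,y_d]]e(\bi)$. Each is spanned over this ring by elements indexed by $S_d$, which act triangularly with respect to the permutations, with ratios of non-zero-divisors on the diagonal. So both actions are faithful.

If $i_r=i_{r+1}+1$ then $g_re(\bi)=-q^{i_r}P_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi)$, and otherwise $g_r$ is invertible on $e(\bi)$. Hence the new $\psi_r$ act by (\ref{psi}). We can solve for $T_r$, since $L_r-L_{r+1}$ is invertible on $e(\bi)$ when $i_r\neq i_{r+1}$. So the two completions coincide. The two cyclotomic relations differ by a unit on each $e(\bi)$. This proves (a).

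\begin{Lemma}\label{conj}
Let $f\in y\O[y]$ have invertible linear coefficient and satisfy $f\circ\sigma=\sigma'\circ f$. Then $R^\kappa_\al(b',t')\cong R^\kappa_\al(b,t)$, with $e(\bi)\mapsto e(\bi)$ and $y_r\mapsto f(y_r)$.
\end{Lemma}

\begin{proof}
The power series $(f(u)-f(v))/(u-v)$ is a unit, and $f(a_m)=a'_m$. So the substitution changes the operators (\ref{psi}) and the cyclotomic relation only by units. Now argue as above.
\end{proof}

If $t\O=t'\O$, a linear $f$ allows us to assume that $t'=t$, without changing $\xi'$.

\subsection{Young's semi-normal form and the center}\label{sn}
From now on $\kappa=(0)$. First work over a field in which the $a_m$ are distinct. For $\nu\in\Par(\al)$, let $V^\nu$ have a basis $v_\T$ indexed by the standard $\nu$-tableaux. Let $c_r$ be the content (column minus row) of the entry $r$ of $\T$. Give $v_\T$ the weight $\bi=(c_r\bmod e)_r$, and put $y_rv_\T:=a_{\lfloor c_r/e\rfloor}v_\T$. Define $\psi_r$ by (\ref{psi}), where $s_rv_\T$ means $v_{s_r\T}$ if $s_r\T$ is standard and $0$ otherwise.

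To check the relations it is enough to consider three consecutive entries. Their contents are distinct, and (\ref{psi}) defines a module on the span of all six orderings. For unequal residues, the coefficient $P_{i_ri_{r+1}}$ vanishes exactly when $c_r=c_{r+1}+1$. So the orderings in which $c+1$ precedes $c$ span a submodule. Standardness prescribes the order of each pair of consecutive contents, hence the standard orderings span a subquotient, as required.

The $y_r$ and $e(\bi)$ separate the tableaux, and all transpositions between standard tableaux have non-zero coefficients. So the algebra maps onto $\prod_\nu\End(V^\nu)$.

Let $S_0$ be the localization of the polynomial ring $\Z[b,t]$ at the preimage of $\m$. By (a) over $F$, the special fiber of $R_\al(b,t)$ over $S_0$ has dimension $\sum_\nu(\dim V^\nu)^2$. It follows that $R_\al(b,t)$ is free over $S_0$, with generic fiber $\prod_\nu\End(V^\nu)$. Hence it is free after any base change.

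Call an $S_d$-invariant element of $\bigoplus_\bi\O[y_1,\dots,y_d]e(\bi)$ a {\em symmetric polynomial}. Francis and Graham \cite{FG} proved that the center of $H_d(q)$ consists of the symmetric polynomials in the $L_r$. So we can choose symmetric polynomials over $S_0$ whose images form a basis of the center over $F$. They span a direct summand $Z$ of $R_\al(b,t)$. Taking commutators with the generators is injective on $R_\al(b,t)/Z$ modulo the maximal ideal, hence split injective. So $Z$ is the center after any base change.

The central character of $V^\nu$ therefore specializes to $\omega_\nu:Z\to\O$. It evaluates a symmetric polynomial at the pairs $(c\bmod e,\,a_{\lfloor c/e\rfloor})$, where $c$ runs over the contents of $\nu$. The product of the ideals $\ker\omega_\nu$ is zero. So if $\O$ is a domain, every homomorphism $Z\to\O$ is some $\omega_\nu$. The isomorphisms of Lemma \ref{conj} are label-preserving.

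\section{Construction of the isomorphisms}

In this section $\O$ is an integrally closed domain and $(\mathrm C_w)$ holds. We construct a label-preserving isomorphism $R_\al(b,t)\cong R_\al(b',t')$ for every $\al$ of weight $w$. We may assume that $t=t'\neq0$. We write $[m]$ for $[m]_\xi$.

\subsection{The periodic case}\label{per}
Let $N\le\infty$ be the period of the sequence $(a_m)$, and define $N'$ similarly. A finite period is a power of $p$, since $[m]_x$ is a unit when $p\nmid m$ and $x\in1+\m$.

Suppose that $N=N'<\infty$. If $\O$ has characteristic $p$, then $\xi=\xi'=1$ and $\sigma=\sigma'$. Otherwise $\xi$ and $\xi'$ are primitive $N$th roots of unity. Then $\xi'=\xi^j$ and $b'=b[j]$ for some $j>0$ prime to $p$, and Lemma \ref{conj} applies to $f=((1+by)^j-1)/b'$.

By (\ref{assoc}), this settles the case $N\le w$. For the rest of the section we assume that $[w]!\ne0$.

\subsection{A universal ring}
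Regard $b,b',t$ as indeterminates, and put
$$
E_k:=\frac{1}{[k]!}\prod_{j=1}^{k-1}(b'-b[j]),\qquad A:=\Z[b,b',t,E_2,\dots,E_w]\subset\Q(b,b',t).
$$
The normalization $\bar A$ of $A$ is finite over $A$ and lies in $\Z[b,b',t,1/[w]!]$. So it specializes to the fraction field of $\O$. Since $\xi'-\xi^j=t(b'-b[j])$, condition $(\mathrm C_w)$ says that $A$ maps into $\O$. Hence so does $\bar A$.

Let $S$ be the localization of $\bar A$ at the preimage of $\m$. It is a normal Noetherian local domain over which $(\mathrm C_w)$, and hence (\ref{assoc}), holds. The next lemma is the heart of the construction.

\begin{Lemma}\label{key}
Let $\p$ be a height one prime of $S$, with valuation $v$, which contains one of $a_1,\dots,a_w$. Then $v([k]_\xi)=v([k]_{\xi'})$ and $v(E_k)\ge0$ for {\em all} $k\ge1$.
\end{Lemma}

\begin{proof}
Put $n_j:=v(b'-b[j])$, so that $v(E_k)=n_1+\dots+n_{k-1}-v([k]!)$. As $[j+n]-[j]=\xi^j[n]$, the function $j\mapsto\min(n_j,v(b[n]))$ has period $n$.

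\subsubsection*{Case 1: $S/\p$ has characteristic zero}
If $t\in\p$, all $[k]_\xi$ and $[k]_{\xi'}$ are units at $\p$. Otherwise let $n\le w$ be minimal with $\gamma:=v([n])>0$. Then $v([k])$ is $\gamma$ if $n\mid k$ and $0$ if not. By (\ref{assoc}) the same holds for $\xi'$. Since $v(E_n)\ge0$, we have $\sum_{0<j<n}\min(n_j,\gamma)\ge\gamma$. Periodicity gives $n_1+\dots+n_{k-1}\ge\lfloor k/n\rfloor\gamma=v([k]!)$.

\vspace{1mm}
In the remaining cases $p>0$ and $p\in\p$. If $p^i$ exactly divides $m$, then $[m]$ is a unit multiple of $[p^i]$, and $[p^i]\equiv(bt)^{p^i-1}\pmod p$. Hence $bt\in\p$. Let $\mathbb K$ be the field generated by the residues of $b,b',t,E_2,\dots,E_w$ modulo $\p$. By the dimension formula for $\bar A$, and since $\bar A$ is integral over $A$,
\begin{equation}\label{trdeg}
\operatorname{trdeg}_{\mathbb F_p}\mathbb K=3.
\end{equation}
If $w<p$, the residues of $b,b',t$ generate $\mathbb K$, and this contradicts $bt\in\p$. So $w\ge p$. Put $\varepsilon:=v(p)/(p-1)$ and $s:=\min(v(b),v(b'))$.

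\subsubsection*{Case 2: $s\ge\varepsilon$}
Here $\gamma:=v([p])\ge v(p)$ and $v(\xi^p-1)>\varepsilon$. If $v(x-1)>\varepsilon$ then $v([m]_x)=v(m)$ for all $m$. So $v([k])=v(k)+\gamma-v(p)$ whenever $p\mid k$. The same holds for $\xi'$, with the same $\gamma$ by (\ref{assoc}). Legendre's formula gives
$$
v([k]!)\le(k-1)\varepsilon+\lfloor k/p\rfloor(\gamma-v(p)).
$$
The numbers $\min(n_j-\varepsilon,\gamma)$ are non-negative and have period $p$. Their sum over $0<j<p$ is at least $\gamma-v(p)$, because $v(E_p)\ge0$. Hence $v(E_k)\ge0$.

\subsubsection*{Case 3: $s<\varepsilon$}
We show that this contradicts (\ref{trdeg}). If $v(b)\ne v(b')$, then $n_j=s$ for $0<j<p$, so $v([p])\le(p-1)s$. This is impossible, since
$$
v([p]_\xi)=v([p]_{\xi'})\ge\min\big(v(p),(p-1)\max(v(b),v(b'))\big).
$$
So $v(b)=v(b')=s$. Put
$$
B_k(x):=\frac1{[k]!}\prod_{j=0}^{k-1}(x-[j]),\qquad \beta_k:=B_k(b'/b)=b'E_k/b^k.
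$$
Let $D$ be the localization of $\Z[\xi]$ at $(p,\xi-1)$; its image modulo $\p$ is $\mathbb F_p$. By triangularity, the $B_k$ form a basis of the ring of polynomials taking values in $D$ at $[0],[1],\dots$ (cf.\ \cite{HH}). Thus, for $0<i<k$, there are $c_l\in D$ with
\begin{align*}
B_iB_{k-i}&=\tbinom ki_\xi B_k+\textstyle\sum_{0<l<k}c_lB_l,\\
b'E_iE_{k-i}&=\tbinom ki_\xi E_k+\textstyle\sum_{0<l<k}c_lb^{k-l}E_l.
\end{align*}
If $k$ is not a power of $p$, one of these binomial coefficients is a unit. So $B_k$ is a $D$-combination of monomials in the $B_{p^i}$ which have degree at most $k$ in $x$. Likewise $\mathbb K$ is generated by the residues of $b,b',t,E_p,\dots,E_{p^r}$, where $p^r\le w<p^{r+1}$.

Suppose that $s=0$. Then $t\in\p$, and $\mathbb K$ is generated by the residues of $b,\beta_1,\beta_p,\dots,\beta_{p^r}$. For $i<r$, expand $B_{p^i}^p$ in the basis $B_l$. The coefficient of $B_{p^{i+1}}$ is a multinomial coefficient, which vanishes modulo $\p$. The other terms have degree less than $p$ in $B_{p^i}$. So the residue of $\beta_{p^i}$ is algebraic over those of the $\beta_{p^j}$ with $j<i$, and hence over $\mathbb F_p$. Only $b$ and $\beta_{p^r}$ remain, contradicting (\ref{trdeg}).

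Suppose that $s>0$. It suffices to show that $E_{p^i}\in\p$ for $1\le i<r$, since then only $t$ and $E_{p^r}$ remain. If not, then $v(\beta_{p^i})=-(p^i-1)s<0$. If $n_j-s\ge v([p^i])$ for some $j$, then for each $j'$ we have $n_{j'}-s\geq v([m])$, where $1\le m\le p^i$ and $m\equiv j-j'\pmod{p^i}$. This would give $v(\beta_{p^i})\ge0$. So $n_j<v(b[p^i])$ for all $j$, and $n_j$ has period $p^i$. With $\gamma:=v([p]_{\xi^{p^i}})$ we get $v(\beta_{p^{i+1}})=p\,v(\beta_{p^i})-\gamma$, that is,
$$
v(E_{p^{i+1}})=(p-1)s-\gamma.
$$
But $\gamma\ge\min\big(v(p),(p-1)v(bt[p^i])\big)>(p-1)s$. This contradicts $E_{p^{i+1}}\in S$.
\end{proof}

\subsection{Blocks of small height}
By \S\ref{sn}, the $S$-algebras $R_\al:=R_\al(b,t)$ and $R'_\al:=R_\al(b',t)$ are both orders in $\prod_\nu\End(V^\nu)$.

\begin{Theorem}\label{small}
If $\al$ has height $d<e(w+1)$, then $R_\al=R'_\al$.
\end{Theorem}

\begin{proof}
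Both orders are free and $S$ is normal. So it suffices to compare them at each height one prime $\p$.

Suppose that $\p$ contains none of $a_1,\dots,a_w$. Then $a_m-a_n$ is a unit at $\p$ for $0<|m-n|\le w$. Two contents of a partition of $d$ differ by at most $d-1$, so all non-zero matrix entries of the $\psi_r$ are units. At the first entry where two standard tableaux differ, the contents differ by at most $d$. So the $e(\bi)$ and $y_r$ separate the tableaux modulo $\p$. Hence $(R_\al)_\p$ is the span of all the matrix units. By (\ref{assoc}), so is $(R'_\al)_\p$.

Otherwise Lemmas \ref{key} and \ref{interp} give $f,g\in S_\p[y]$ with $f(a_m)=a_m'$ and $g(a'_m)=a_m$ for $0\le m\le2d$. Composing with powers of $\sigma$ and $\sigma'$, we may take the range to be $|m|\le d$ instead. Write $f[u,v]$ for the polynomial $(f(u)-f(v))/(u-v)$. As operators on the $V^\nu$ we have $y_r'=f(y_r)$ and
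$$
\psi'_re(\bi)=\begin{cases}g[y'_r,y'_{r+1}]\,\psi_re(\bi)&\text{if }i_r=i_{r+1},\\ \psi_r\,f[y_r,\sigma_{i_{r+1}}(y_{r+1})]\,e(\bi)&\text{if }i_r=i_{r+1}+1,\\ \psi_re(\bi)&\text{otherwise.}\end{cases}
$$
So $(R'_\al)_\p\subseteq(R_\al)_\p$. The opposite inclusion is symmetric.
\end{proof}

\subsection{Arbitrary blocks}\label{arb}
The weights $\Lambda_0-\al$, with $\al$ of weight $w$, form one orbit under the affine Weyl group. If $\Lambda_0-\beta=s_i(\Lambda_0-\al)$, Chuang and Rouquier \cite{CR} construct a complex $\Theta$ of $(R_\beta,R_\al)$-bimodules from the divided powers of $i$-induction and $i$-restriction and the counit of their adjunction. We use two facts about it over $F$.

First, $\Theta$ induces a derived equivalence \cite[Theorem 6.4]{CR}. Second, this equivalence is perverse. This is also due to Chuang and Rouquier; see \cite[Theorem B]{HLLY}. It means that the simple modules of both blocks can be arranged in numbered layers with the following property. For $L$ in layer $j$, the cohomology of $\Theta L$ has one composition factor in layer $j$, in a degree depending only on $j$, and all its other factors lie in lower layers. The same holds for $\Theta^{-1}$, with the opposite degrees.

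The construction of $\Theta$ makes sense over $S$. The induction and restriction bimodules are $S$-free and their reductions are projective on each side, so they are themselves projective on each side. By Nakayama's lemma, $\Theta$ is a two-sided tilting complex over $S$. The complex $\Theta'$ for $(b',t)$ has the same reduction to $F$. Over the fraction field, $\Theta$ and $\Theta'$ induce the same bijection $\Par(\al)\to\Par(\beta)$, since their Euler characteristics are determined by the branching rule.

We claim that for each $\al$ of weight $w$ there is a Morita bimodule $M$ between $R_\al$ and $R'_\al$ which fixes each $V^\nu$, and whose reduction to $F$ fixes each simple module. For the empty core this follows from Theorem \ref{small}: the identification there fixes the $e(\bi)$, and simple modules are determined by their formal characters.

To pass from $\al$ to $\beta$, consider $\Theta M\Theta'^{-1}$ and its reduction $\Phi$. Then $\Phi$ is perverse with all degrees zero. We show by induction on the layer that $\Phi L$ is simple for $L$ simple. By induction $\Phi$ permutes the simple modules in lower layers. So there are no non-zero morphisms of degree $\le0$, in either direction, between these modules and $\Phi L$. Hence $\Phi L$ is concentrated in degree $0$ and has no lower factor in its head or socle, so it is simple. Thus $\Phi$ is a Morita equivalence, and it fixes the simple modules because it is trivial on the Grothendieck group. By Nakayama's lemma, $\Theta M\Theta'^{-1}$ is a Morita bimodule. This proves the claim.

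Since $F\otimes_SM$ fixes the simple modules, it is free of rank one as a left module. Hence so is $\O\otimes_SM$, which therefore comes from an isomorphism. This isomorphism is label-preserving. We have proved the sufficiency of $(\mathrm C_w)$ in (b) and, using $\Theta$, in (c).

\section{Recovering the parameters}

\subsection{Lines of partitions}
Display a partition $\nu$ on an abacus with $e$ runners and beads at the positions $\nu_k-k$. Let $(\nu^{(r)})_{r\in I}$ be its $e$-quotient. Moving a bead from $x$ to $x+h$ adds boxes whose contents fill the interval $(x,x+h]$.

Let $N_r(\nu)$ be the sum of $\lfloor c/e\rfloor$ over the contents $c\equiv r$ of $\nu$. In a move with $h=e$, the new contents of residues $r$ and $r+1$ are $c$ and $c+1$, unless the bead is on runner $r$, when they are $c$ and $c+1-e$. Therefore
\begin{equation}\label{size}
|\nu^{(r)}|=N_r(\nu)-N_{r+1}(\nu)+\text{constant}\qquad(\nu\in\Par(\al)).
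\end{equation}

For $i\neq j$ in $I$, the {\em line of type $(i,j)$} is the sequence $\la_0,\dots,\la_w$ in $\Par(\al)$ with $\la_m^{(i)}=(m)$ and $\la_m^{(j)}=(1^{w-m})$.

\begin{Lemma}\label{line}
Let $Z$ be the center of $R_\al(b,t)$.

{\rm(i)} For each $r\in I$ there is $z\in Z$ with $\omega_\nu(z)=a_{|\nu^{(r)}|}$ for all $\nu\in\Par(\al)$.

{\rm(ii)} For each line and each $z\in Z$ there is $f\in\O[y]$ with $\omega_{\la_m}(z)=f(a_m)$ for $0\le m\le w$.
\end{Lemma}

\begin{proof}
(i) The operation $x\oplus y:=x+y+bxy$ is a group law on the radical of $Z$, and $a_m\oplus a_n=a_{m+n}$. The $\oplus$-sum of the variables of residue $r$ is a symmetric polynomial on which $\omega_\nu$ takes the value $a_{N_r(\nu)}$. Now use (\ref{size}).

(ii) Let $x_r$ be the first gap on runner $r$ of the core. The contents of $\la_m$ are those of the core together with $(x_i-e,\,x_i-e+me]$ and $(x_j-we+me,\,x_j]$. As a multiset with signed multiplicities, this is a fixed multiset plus the translate by $me$ of the oriented interval
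\begin{equation}\label{J}
J:=(x_j-we,\ x_i-e].
\end{equation}
The algebra $Z$ is generated by the coefficients of the products $\prod(1+uy_s)$, each taken over the variables of one residue $r$. On $\la_m$ such a product is a fixed power series in $u$ times $\prod_{c\in J,\,c\equiv r}\big(1+u\,\sigma^{\lfloor c/e\rfloor}(a_m)\big)^{\pm1}$.
\end{proof}

Given a label-preserving isomorphism, apply (i) on one side and (ii) on the other. We get polynomials sending $a_m$ to $a'_m$ and $a'_m$ to $a_m$ for $0\le m\le w$. So $(\mathrm C_w)$ holds, and part (b) of the Main Theorem is proved.

\subsection{Derived equivalences}
Suppose that $H_\al(q)$ and $H_{\al'}(q')$ are derived equivalent, as in (c). We must prove $(\mathrm C_w)$, which is trivial if $\O$ is a field. Otherwise $\O$ is the intersection of the discrete valuation rings of its fraction field $K$ that dominate it. By \cite{Ri} there is a two-sided tilting complex, and we may extend scalars. So we assume that $\O$ is a discrete valuation ring.

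\subsubsection*{Step 1: reduction to the semisimple case}
The centers are isomorphic. By Lemma \ref{line}(i), the differences $\omega_\nu(z)-\omega_\mu(z)$ generate the ideal $t\O$. So $t\O=t'\O$, and we may assume that $t=t'\ne0$. We may also assume that $0<p\le w$, since otherwise $[w]_\xi!$ is a unit and $(\mathrm C_w)$ holds.

Let $N,N'$ be the periods. We have $\omega_\nu=\omega_\mu$ exactly when the contents of $\nu$ and $\mu$ agree modulo $eN$. The number of distinct characters of the center is the same for all blocks of weight $w$, by the equivalences $\Theta$, so we may count them in $\Par(\al)$ for both parameters. Suppose that $N\le w$ and $N<N'$. Then agreement modulo $eN'$ is a strictly finer relation than agreement modulo $eN$, as the members $\la_0$ and $\la_N$ of a line show. This contradicts the isomorphism of centers. So if $\min(N,N')\le w$, then $N=N'$, and the polynomial of \S\ref{per} gives $(\mathrm C_w)$. We may therefore assume that $N,N'>w$. Then both blocks are split semisimple over $K$.

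If $e=p=2$ and $t\in2\O$, then $b,b'\in2\O$, and $[k]_\xi!$ is an associate of $k!$, which divides $2^{k-1}$ in $\O$. So $(\mathrm C_w)$ holds. From now on $(e,p)\ne(2,2)$.

\subsubsection*{Step 2: the isometry}
Identify the real Grothendieck group of $K\otimes H_\al(q)$ with the symmetric functions of degree $w$ in alphabets $X_r$, $r\in I$. The Specht module of $\nu$ corresponds to $\prod_rs_{\nu^{(r)}}(X_r)$ times the $e$-sign of $\nu$. Let $\mathcal P$ be the orthogonal complement of the kernel of the decomposition map.

Formal characters determine classes over $F$. So $\mathcal P$ is a weight space of the basic submodule $\mathbb R[p_k:e\nmid k]$ of the Fock space; see \cite{LLT}. By the Murnaghan--Nakayama rule, multiplication by $p_{ek}$ corresponds to multiplication by $\sum_rp_k(X_r)$. Hence $\mathcal P$ consists of the polynomials of degree $w$ in the differences $p_k(X_r)-p_k(X_s)$.

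The equivalence induces a bijection $\pi:\Par(\al)\to\Par(\al')$ that is compatible with the isomorphism of centers. It also induces an isometry which permutes the Schur basis according to $\pi$, up to signs, and preserves $\mathcal P$. For a line of type $(i,j)$ put $u_m:=h_m(X_i)h_{w-m}(-X_j)$. This is the basis vector of $\la_m$ up to sign, and $\sum_mu_m=h_w(X_i-X_j)\in\mathcal P$.

\subsubsection*{Step 3: some line is mapped to a line}
For a line, put $n_r(m):=|(\pi\la_m)^{(r)}|$. By Lemma \ref{line} there are $f_r\in\O[y]$ with $f_r(a_m)=a'_{n_r(m)}$. Since $a_m\equiv a_m'\equiv mt\pmod{t^2}$, the function $n_r$ is affine modulo $p$. Its slope is the residue of the linear coefficient of $f_r$. We claim that some slope is non-zero for some line.

Suppose that $e=2$ and $p\nmid w$. A non-zero element of $\mathcal P$ has a term not involving $X_0$ and a term not involving $X_1$. So $n_0$ takes both of the values $0$ and $w$, as required.

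In the other cases, consider the functional $(\omega_{\la_1}-\omega_{\la_0})/t$ on $Z$ modulo $\m$. It sees only the linear part of a symmetric polynomial. So two such functionals are independent if and only if the corresponding vectors $(N_r(\la_1)-N_r(\la_0))_r\in F^e$ are independent. For $e\ge3$, the lines of types $(0,1)$ and $(0,2)$ give independent vectors by (\ref{size}). For $e=2$, the lines of types $(0,1)$ and $(1,0)$ give vectors with determinant $2(w-1)$ by (\ref{J}), and this is non-zero when $p\mid w$. Independence is preserved by $\pi$. So one of the two image vectors is not a multiple of $(1,\dots,1)$, and the claim follows from (\ref{size}).

Fix such a line. If the slope of $n_r$ is non-zero, then $f_r$ is injective on $\m$, so $n_r$ is a permutation of $\{0,\dots,w\}$. Since $\sum_rn_r=w$, at least two slopes are non-zero. Summing over $m$ shows that exactly two are, say those of $n_{i'}$ and $n_{j'}$, and that the other $n_r$ vanish. So the image of $\sum_m u_m$ has the form
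$$
\textstyle\sum_{k=0}^w\pm\, s_{\mu_k}(X_{i'})\,s_{\nu_k}(X_{j'}),\qquad|\mu_k|=k,\quad|\nu_k|=w-k.
$$
It lies in $\mathcal P$, so it is killed by $\sum_r\partial/\partial p_1(X_r)$, the operator that removes a box. Comparing terms of degree $k-1$ in $X_{i'}$, we see that $\mu_k$ has a unique removable box, whose removal leaves $\mu_{k-1}$. Thus $\mu_w$ is a row or a column.

An element of $\mathcal P$ involving only these two alphabets is determined by its value at $X_{j'}=0$. So the image is $\pm h_w(X_{i'}-X_{j'})$, after interchanging $i'$ and $j'$ if necessary. Therefore $u_m\mapsto\pm u'_{\theta(m)}$, with a sign independent of $m$. Here the $u'_m$ belong to the line of type $(i',j')$, and $\theta:=n_{i'}$. If $\theta(m)=m$ for all $m$, or $\theta(m)=w-m$ for all $m$, then $f_{i'}$ or $f_{j'}$ gives $(\mathrm C_w)$. It remains to show that one of these holds.

\subsubsection*{Step 4: the Gram matrix of a line}
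Let $G(m,n)$ be the inner product of the orthogonal projections of $u_m$ and $u_n$ to $\mathcal P$. This symmetric matrix is the same for all lines, so it commutes with $\theta$. The projection is the substitution $p_k(X_r)\mapsto p_k(X_r)-\frac1e\sum_sp_k(X_s)$. Put $\tau:=1-1/e$. By the Cauchy identity, $G(m,n)$ is the coefficient of $x^my^{w-m}\tilde x^n\tilde y^{w-n}$ in
$$
(1-x\tilde x)^{-\tau}(1-y\tilde y)^{-\tau}(1-x\tilde y)^{\tau-1}(1-y\tilde x)^{\tau-1}.
$$
Let $U,U'$ be independent random variables having beta distributions with parameters $(\tau,1-\tau)$ and $(1-\tau,\tau)$. Then
$$
\sum_mG(m,n)x^m=\mathbb E\big[(1+U(x-1))^n(1+U'(x-1))^{w-n}\big].
$$
Expanding in powers of $x-1$, we see that $G$ preserves the space of polynomial functions of degree at most $k$, and multiplies their coefficient of degree $k$ by $\epsilon_k:=\mathbb E[(U-U')^k]$. So the eigenvectors of $G$ are the orthogonal polynomials on $\{0,\dots,w\}$, and its eigenvalues satisfy
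$$
\epsilon_0=1,\quad\epsilon_1=2\tau-1,\quad\epsilon_2=1-3\tau(1-\tau),\quad|\epsilon_k|<\epsilon_2\ \ (k>2).
$$

If $e>3$, then $\epsilon_1>\epsilon_2$. So $\theta$ preserves the space of affine functions. Hence $\theta$ is affine, and we are done.

If $e=3$, then $\epsilon_1=\epsilon_2$. So $\theta(m)$ and $\theta(m)^2$ are polynomial functions of degree at most $2$. For $w\ge4$ this forces $\theta$ to be affine. For $w=3$ the same follows from $\theta(3)-\theta(0)=3(\theta(2)-\theta(1))$. For $w=2$ we have $p=2$, and $\theta(0)\equiv\theta(2)\pmod2$ gives $\theta(1)=1$.

If $e=2$, then $\epsilon_2$ is a simple eigenvalue. So $\theta$ multiplies the eigenvector $(m-w/2)^2-\text{constant}$ by $\pm1$. The gaps between successive values of this function are distinct, so the sign $-1$ requires $w\le3$. In that case $w=p=3$, and $\theta(0)\equiv\theta(3)\pmod3$ excludes it. Hence $\theta(m)\in\{m,w-m\}$ for each $m$.

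\subsubsection*{Step 5: the case $e=2$}
Now $p$ is odd. The polynomial $f_{i'}$ maps $\{a_0,\dots,a_w\}$ isometrically onto $\{a_0',\dots,a_w'\}$. If $m-n=cp^k$ with $p\nmid c$, then $(a_m-a_n)/a_{p^k}\equiv c\pmod\m$. The valuation of $a_{p^k}$ increases strictly with $k$. So $a'_{p^k}/a_{p^k}$ is a unit for $p^k\le w$; let $\rho_k$ be its residue. For $m,n$ as above, $(\theta(m)-\theta(n))/(m-n)$ is then a $p$-adic unit with residue $\eta_k:=\eta_0/\rho_k$, where $\eta_0$ is the slope of $\theta$.

Take $n=w-m\neq m$. We see that $\theta(m)$ is $m$ or $w-m$ according as $\eta_k$ is $1$ or $-1$, where $p^k$ exactly divides $w-2m$. Replacing $\theta$ by $w-\theta$ if necessary, we assume that $\eta_0=1$. If $1<p^k<w$, choose $m\in\{0,1\}$ with $p\nmid w-2m$. Then $\theta$ fixes $m$ and $m+p^k$, so $\eta_k=1$. It remains only to show that $\rho_k=1$ when $w=p^k$.

Let $\la:=\la_w$, and let $\hat\la$ have quotient $(w-1,1)$ on runner $i$. Reduction modulo $\mathcal P^\perp$ is the substitution $X_j=-X_i$. It sends $u_m$ to $h_mh_{w-m}$, and $s_{(w-1,1)}=h_{w-1}h_1-h_w$. So the basis vector of $\pi\hat\la$ reduces to $\pm s_{(w-1,1)}(X_{i'})$. A product of two non-constant Schur functions has at least two terms. Hence the quotient of $\pi\hat\la$ is $(w-1,1)$ or its transpose, on a single runner. The quotient of $\pi\la$ is a single row or column.

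The Schur element of $\nu$ is $c_\nu(q)=q^{-n(\nu)}\prod_h[h]_q$, where $h$ runs over the hook lengths and $n(\nu)=\sum_k(k-1)\nu_k$. The $\O$-valued traces on the block are the functions $\sum_\nu\omega_\nu(z)\chi_\nu/c_\nu(q)$ with $z\in Z$. They are preserved by the equivalence. So the ratios $\pm c_\nu(q)/c_{\pi\nu}(q')$ are the values of a central unit. Put
$$
C_\nu(q):=\prod_h(q^h+q^{-h}-2).
$$
Up to a constant, $c_\nu(q)^2/C_\nu(q)$ is the value of $\omega_\nu$ on the central unit $\prod_r(1+(q-1)L_r)$. So, up to a constant, the ratios $C_\nu(q)/C_{\pi\nu}(q')$ are also the values of a central unit.

Both $\la$ and $\hat\la$ come from the core by moving one bead through $2w$ positions. So their contents agree modulo $2w$, and $\omega_\la\equiv\omega_{\hat\la}\pmod{a_w}$. The hook lengths of a partition with non-negative beta-numbers $x_1,x_2,\dots$ are the integers in the intervals $(0,x_n]$, with the differences $|x_n-x_{n'}|$ removed. So the odd hook lengths of $\la$ and $\hat\la$ agree modulo $2w$ up to sign. They contribute units to $C_\la$ and $C_{\hat\la}$ which are congruent modulo $a_w$. The even hook lengths are twice those of the quotients. Since $\xi=q^2$ and $\xi^w\equiv1\pmod{a_w}$, we get
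$$
\frac{C_\la(q)}{C_{\hat\la}(q)}\equiv\frac{\xi^{w-1}+\xi^{1-w}-2}{\xi+\xi^{-1}-2}=\xi^{-w}([w]_\xi-1)^2\equiv([w]_\xi-1)^2\pmod{a_w}.
$$
The same computation applies to $\pi\la$, $\pi\hat\la$ and $q'$. Therefore $a_w=t[w]_\xi$ divides $([w]_\xi-[w]_{\xi'})([w]_\xi+[w]_{\xi'}-2)$. The second factor is a unit, so $\rho_k=1$. This completes the proof of the Main Theorem.

\section{The whole Hecke algebra}

\begin{proof}[Proof of Corollary 1]
By Lemma \ref{interp} with $t=t'=1$, condition (\ref{D}) says that there are polynomials sending $[c]_q$ to $[c]_{q'}$, and back, for $0\le c\le d$. This implies that $q$ and $q'$ have the same $e$, or that both have $e>d$. So does an isomorphism $H_d(q)\cong H_d(q')$, by counting simple modules over $F$. If both have $e>d$, then (\ref{D}) is trivially true. Both towers then consist of products of matrix algebras with the same branching graph, so they are isomorphic.

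Assume then that $e\le d$ is common, and put $w:=\lfloor d/e\rfloor$. By the Chinese remainder theorem, the interpolation problem splits over the classes of $c$ modulo $e$. As $[i+me]_q=[i]_q+q^ia_m$, condition (\ref{D}) is equivalent to $(\mathrm C_w)$.

If $(\mathrm C_w)$ holds, then \S\ref{per} or Theorem \ref{small} applies to all blocks of height at most $d$ at once. The resulting isomorphisms are compatible with the towers, because the formulas for $y_r$ and $\psi_r$ do not depend on $d$.

Conversely, an isomorphism $H_d(q)\cong H_d(q')$ matches the blocks of weight $w$, since their centers have the largest rank. So part (c) of the Main Theorem gives $(\mathrm C_w)$ outside the exceptional case.

Finally, suppose that the towers are isomorphic, allowing the exceptional case. As in Step 1, we may assume that $\O$ is a discrete valuation ring and that both towers are semisimple over $K$. The isomorphism induces an automorphism of Young's lattice up to level $d$. This is the identity or transposition, since a partition of size at least $3$ is determined by the partitions it covers. After composing with $T_r\mapsto q-1-T_r$ if necessary, the isomorphism is label-preserving, and part (b) applies.
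\end{proof}

\begin{proof}[Proof of Corollary 2]
Both $[k]_q$ and $[k]_{q'}$ are associates of $pk$ if $e\mid k$, and are units otherwise. Also $[k]_\xi$ is an associate of $k$, and $\xi'-\xi^j$ is an associate of $p(u-j)$. So $(\mathrm C_w)$ says that $\binom uk\in\O$ for all $k\le w$.

Choose $u_0\in\Z_p$ with $u-u_0\in p^r\O$. Then $v_p(u-j)=\min(r,v_p(u_0-j))$ for $j\in\Z$. So the numerator of $\binom uk$ has valuation at least $\sum_{i=1}^r\lfloor k/p^i\rfloor$, with equality for $k=p^{r+1}$. By Legendre's formula, $(\mathrm C_w)$ holds exactly when $w<p^{r+1}$. Now apply Corollary 1.
\end{proof}

\end{document}
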